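\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{\mathcal O}
\newcommand{\CalB}{\mathcal B}
\newcommand{\CalC}{\mathcal C}

\begin{document}

\title{Radial equilibria for a two-species aggregation model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
Evers, Fetecau and Kolokolnikov classified the target and overlap equilibria of a planar two-species model with Newtonian repulsion and quadratic attraction. We give a short proof of their classification. In each Fourier mode, the linearized motion of the boundaries is the gradient flow of an explicit quadratic form, and stability can be read off from one coefficient. No characteristic polynomial is needed. Existence and the variational conditions follow from the signs of two piecewise linear functions. Both orderings of the species are covered by the same calculation.
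\end{quote}

\section{Introduction}

This paper concerns two densities $\rho_1,\rho_2$ on $\R^2$ that evolve by
\begin{equation}\label{eqn:model}
\partial_t\rho_i+\nabla\cdot(\rho_iv_i)=0,\qquad v_i=-\nabla\Lambda_i,\qquad
\Lambda_i=K_s*\rho_i+K_c*\rho_{3-i},\qquad i=1,2,
\end{equation}
with self- and cross-interaction potentials
\[
K_s(x)=-a_s\ln|x|+\tfrac12b_s|x|^2,\qquad K_c(x)=-a_c\ln|x|+\tfrac12b_c|x|^2 .
\]
All four coefficients are positive. The relevant parameters are $A=a_c/a_s$, $B=b_c/b_s$ and the ratio $M>1$ of the larger mass to the smaller one.

A single species with such a potential settles into a disk of constant density \cite{FHK,BLL}. For two species, a gradient flow theory was developed in \cite{DF}, and steady states carried by curves were studied in \cite{MKB}. Evers, Fetecau and Kolokolnikov \cite{EFK} analyzed two families of radial, piecewise constant equilibria of \eqref{eqn:model}. In a \emph{target}, one species fills a disk and the other fills an annulus around it. In an \emph{overlap} state, the supports are two concentric disks of different radii. We call either state \emph{light} or \emph{heavy} according to which species is inside.

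Two methods are used in \cite{EFK}. One adapts the variational framework of \cite{BT}. The other is a linear analysis of perturbed boundaries, in the spirit of \cite{CK,KKC}. It computes the boundary integrals case by case, derives characteristic polynomials for each target, and locates the roots of a family of cubics. We know of no other proof of these results.

\paragraph{Overview of the results of the paper.}
Put $C=(M+B)/(1+MB)$. Then $B<1/C<1<C$ if $B<1$, and all three inequalities are reversed if $B>1$. The regions of the $(A,B)$-plane used in \cite{EFK} are
\[
\begin{array}{lll}
D_1:\ B<A<1/C,\qquad & D_2:\ 1/C<A<C,\qquad & D_3:\ A>\max\{B,C\},\\[2pt]
D_4:\ 1/C<A<B, & D_5:\ C<A<1/C, & D_6:\ A<\min\{B,C\}.
\end{array}
\]
Note that $A<1$ in $D_1\cup D_6$ and $A>1$ in $D_3\cup D_4$. We leave out the point $A=B=1$, where the two species are indistinguishable. For $N>0$ let
\[
\varphi_N(A)=\frac{(1+AN)^{1+1/(AN)}}{(A+N)(1+N/A)^{A/N}} .
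\]
The results of \cite{EFK} on radial equilibria are spread over its Sections 3 and 4. We collect them in one statement, whose terms are defined in Section~\ref{sect:prelim}.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(a)] \emph{Existence.} The light target exists if and only if $A\ge C$ (regions $D_3,D_4,D_5$), and the heavy target if and only if $A\ge1/C$ (regions $D_2,D_3,D_4$). The disk and the annulus are separated by a gap when the inequality is strict. The light overlap state exists exactly in $D_3\cup D_6$, and the heavy one exactly in $D_1\cup D_4$.

\item[(b)] \emph{Linear stability.} For a target with a gap, all modes have real eigenvalues. Mode $1$ is stable if $B>A$ and unstable if $B<A$. Mode $m\ge2$ of the light target is stable if $A^2(C/A)^m<1$ and unstable if $A^2(C/A)^m>1$. For the heavy target, replace $C$ by $1/C$.

The light target is stable in all modes if and only if $B>A$ (regions $D_4,D_5$). The heavy target is always unstable, in mode $1$ or mode $2$.

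\item[(c)] \emph{Class $\CalB$ minimizers.} The light target is a class $\CalB$ minimizer if and only if $B\ge A$ or $1/C\ge\varphi_M(A)$. The heavy target is one if and only if $B\le A$ or $C\ge\varphi_{1/M}(A)$. The overlap states are class $\CalB$ minimizers in $D_6$ and $D_1$, and not in $D_3$ or $D_4$.

\item[(d)] \emph{Global minimizers.} Let $A<1\le B$. The global minimizer of the energy is unique up to translation. It is the light target if $A\ge C$, and the light overlap state if $A<C$.
\end{itemize}
\end{thm}

The main simplification is in part (b). We write the linearized system as $\dot h=-GHh$, with $G$ positive definite and $H$ given by the squares in \eqref{eqn:H}. Reading stability from such a factorization is a standard device for gradient systems (see e.g.\ \cite{Mori}); our contribution is the explicit factorization for this model. The argument for (d) is essentially that of \cite{EFK}. It is included so that the proof uses no result of that paper.

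\section{Preliminaries}\label{sect:prelim}

\subsection{General preliminaries}

\paragraph{Normalization.}
We number the species by position: species $2$ is always the inner one. After rescaling length, time and mass, we may assume that $a_s=b_s=1$, $a_c=A$, $b_c=B$, and that species $1$ and $2$ have masses $N$ and $1$. Light states have $N=M$ and heavy states have $N=1/M$. Set
\[
p=N+B,\qquad q=1+NB,
\]
so that $p/q=C$ for light states and $p/q=1/C$ for heavy ones.

\paragraph{Radial states.}
Suppose that both densities are radial. Write $s=|x|^2$, and let $n_i(s)$ be the mass of species $i$ in the disk of radius $\sqrt s$. By Newton's theorem, $2s\,d\Lambda_i/ds=f_i(s)$, where
\begin{equation}\label{eqn:f}
f_1=ps-n_1-An_2,\qquad f_2=qs-An_1-n_2 .
\end{equation}
The state is an equilibrium if and only if each $f_i$ vanishes on the support of $\rho_i$.

In all our equilibria, species $1$ reaches the outermost radius $R_0$. Hence $f_1(R_0^2)=0$, which gives
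\begin{equation}\label{eqn:J}
R_0^2=\frac{N+A}{p},\qquad J:=f_2(R_0^2)=\frac{q(N+A)}{p}-AN-1=\frac{(B-A)(N^2-1)}{p}.
\end{equation}
For $s>R_0^2$, both $f_i$ are affine and increasing.

\subsection{Variational approach}

The energy is
\[
E[\rho_1,\rho_2]=\frac12\sum_{i=1}^2\iint K_s(x-y)\,d\rho_i(x)\,d\rho_i(y)+\iint K_c(x-y)\,d\rho_1(x)\,d\rho_2(y),
\]
defined on pairs of nonnegative measures with masses $N$ and $1$. Following \cite{EFK}, an equilibrium is a (local) \emph{class $\CalB$ minimizer} if
\begin{equation}\label{eqn:EL}
\Lambda_i=\min_{\R^2}\Lambda_i\quad\text{on the support of }\rho_i,\qquad i=1,2 .
\end{equation}
This says that no transfer of mass out of the supports lowers $E$ to first order.

\paragraph{Global minimizers.}
Let $I(\mu)=-\iint\ln|x-y|\,d\mu\,d\mu$. It is classical that $I(\mu)>0$ for a signed measure $\mu\neq0$ of total mass zero, provided the integral converges absolutely. Indeed,
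\[
-\ln r=\frac12\int_0^\infty\bigl(e^{-ur^2}-e^{-u}\bigr)\frac{du}{u},
\]
with an integrand of one sign for each $r$. Fubini's theorem therefore applies, the term $e^{-u}$ drops out, and Gaussians have positive Fourier transforms.

Let $\rho^*$ be a target or overlap state whose potentials $\Lambda_i$ satisfy \eqref{eqn:EL}, and let $\rho$ have finite energy. The integrals below converge absolutely, since $K_s,K_c\ge c\,(|\ln|x||+|x|^2)-c'$ for some $c,c'>0$. Translate $\rho$ so that its total centre of mass is that of $\rho^*$, and put $\mu_i=\rho_i-\rho_i^*$. Each $\mu_i$ has mass zero, and $\int x\,d\mu_1=-\int x\,d\mu_2$. Expanding $E$ gives
\[
E[\rho]-E[\rho^*]=\sum_{i=1}^2\int\Lambda_i\,d\mu_i+\frac12I(\mu_1+A\mu_2)+\frac{1-A^2}{2}I(\mu_2)+(B-1)\Bigl|\int x\,d\mu_2\Bigr|^2 .
\]
The first sum is nonnegative by \eqref{eqn:EL}. Consequently,
\begin{equation}\label{eqn:global}
\text{if $A<1\le B$, then $\rho^*$ is the unique global minimizer, up to translation.}
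\end{equation}

\subsection{Linear stability analysis}\label{sect:prelim-lin}

Identify $\R^2$ with the complex plane. As in \cite{EFK}, we keep the values of the densities fixed and replace each boundary circle, of radius $R$, by the curve
\begin{equation}\label{eqn:perturb}
\zeta(\theta)=Re^{i\theta}\,(1+\eps\cos m\theta+i\tau\sin m\theta),\qquad m\ge1 .
\end{equation}
The points of the curve move with the velocity of the species it bounds. We linearize in the amplitudes $\eps$ and $\tau$.

Only one integral is needed. If $\Omega$ is the domain enclosed by \eqref{eqn:perturb}, then
\begin{equation}\label{eqn:cauchy}
\CalC_\Omega(z):=\frac1\pi\int_\Omega\frac{dy}{z-y}=
\begin{cases}
\bar z-\eps R^{2-m}z^{m-1}, & z\in\Omega\cup\partial\Omega,\\
R^2/z+\eps R^{m+2}z^{-m-1}, & z\notin\Omega,
\end{cases}
\end{equation}
up to an error $\Ord(\eps^2+\tau^2)$ that is uniform in $z$. Here $dy$ is area measure. The short proof is in Appendix~\ref{app}. Integrate \eqref{eqn:cauchy} against $1$ and $z$ over a fixed large circle. This shows that, to the same order, $\Omega$ has area $\pi R^2$ and first moment $\delta\pi R^3\eps$, where $\delta=1$ if $m=1$ and $\delta=0$ otherwise.

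The tangential amplitudes $\tau$ do not appear in these formulas. They only reparametrize the curves, and contribute zero eigenvalues. The \emph{eigenvalues of mode $m$} are those of the linear system for the normal amplitudes $\eps$; for $m=1$ we omit one zero eigenvalue, which is due to translation. The mode is \emph{stable} if they are all negative, and \emph{unstable} if one is positive.

\section{Target equilibrium}

Let species $2$ occupy $|x|<R_2$ and species $1$ occupy $R_1<|x|<R_0$, with $R_2\le R_1$. By \eqref{eqn:f}, equilibrium means that $n_2=qs$ on the disk and $n_1=ps-A$ on the annulus. So the densities are $\rho_2=q/\pi$ and $\rho_1=p/\pi$, and
\[
R_2^2=1/q,\qquad R_1^2=A/p,\qquad R_0^2=(N+A)/p .
\]
The target exists if and only if $p\le Aq$, and it has a gap if and only if $p<Aq$. This proves (a) for targets.

\subsection{Variational approach}

Inserting $n_1$ and $n_2$ into \eqref{eqn:f} gives
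\begin{align*}
f_1&=\min\{ps,A\}-\min\{Aqs,A\}+(ps-N-A)_+,\\
f_2&=(qs-1)_+-A(ps-A)_++A(ps-N-A)_+ .
\end{align*}
We have $f_1\le0$ inside the annulus' inner circle and $f_1\geq0$ beyond its outer circle. Thus $\Lambda_1$ always satisfies \eqref{eqn:EL}.

The function $f_2$ is nonnegative on $[0,R_1^2]$, affine on $[R_1^2,R_0^2]$, and increasing afterwards. If $J\ge0$, then $f_2\ge0$ everywhere and \eqref{eqn:EL} holds. If $J<0$, then $f_2$ is negative on a single interval, which ends at $s_*=(1+AN)/q>R_0^2$. In that case \eqref{eqn:EL} is equivalent to $\int_0^{s_*}f_2\,ds/s\ge0$.

For $as_*\geq b>0$ we have $\int_0^{s_*}(as-b)_+\,ds/s=(as_*-b)-b\ln(as_*/b)$. Apply this to the three terms of $f_2$. The non-logarithmic parts add up to $f_2(s_*)=0$, which leaves
\[
\int_0^{s_*}f_2\,\frac{ds}{s}=-\ln(qs_*)+A^2\ln\frac{ps_*}{A}-A(N+A)\ln\frac{ps_*}{N+A}=AN\ln\frac{q/p}{\varphi_N(A)} .
\]
By \eqref{eqn:J}, condition \eqref{eqn:EL} therefore holds if and only if $(B-A)(N-1)\ge0$ or $q/p\ge\varphi_N(A)$. This proves (c) for targets. Together with \eqref{eqn:global}, it proves (d) for $A\ge C$.

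\subsection{Linear stability analysis}

Assume $p<Aq$, and perturb the three circles as in \eqref{eqn:perturb}. Let $\eps_j$ be the normal amplitude at radius $R_j$, and let $\CalC_j$ be the corresponding integral \eqref{eqn:cauchy}. We use the variables
\[
h_0=pR_0^{m+2}\eps_0,\qquad h_1=-pR_1^{m+2}\eps_1,\qquad h_2=qR_2^{m+2}\eps_2,
\]
and write $t_j=R_j^{-2m}$, so that $0<t_0<t_1<t_2$.

\paragraph{The linearized system.}
To first order, the complex conjugates of the velocities are
\begin{align*}
\bar v_1&=p(\CalC_0-\CalC_1)+Aq\,\CalC_2-p\bar z+\delta(h_0+h_1+Bh_2),\\
\bar v_2&=Ap(\CalC_0-\CalC_1)+q\,\CalC_2-q\bar z+\delta(Bh_0+Bh_1+h_2).
\end{align*}
The annulus lies inside curve $0$ and outside curves $1$ and $2$, while the disk lies inside all three. By \eqref{eqn:cauchy}, we get $\bar v_1=-\alpha z^{m-1}+\beta z^{-m-1}$ on the closed annulus and $\bar v_2=-\gamma z^{m-1}$ on the closed disk, where
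\begin{align*}
\alpha&=t_0h_0-\delta(h_0+h_1+Bh_2),\qquad\qquad \beta=h_1+Ah_2,\\
\gamma&=At_0h_0+At_1h_1+t_2h_2-\delta(Bh_0+Bh_1+h_2).
\end{align*}
These fields are of first order, so they may be evaluated on the unperturbed circles. There, the real and imaginary parts of $\bar v_ie^{i\theta}$ are multiples of $\cos m\theta$ and $\sin m\theta$, so the form \eqref{eqn:perturb} is preserved. The real part is the radial velocity, which must equal $R_j\dot\eps_j\cos m\theta$. Hence
\begin{equation}\label{eqn:ode}
\dot h_0=-p\,(\alpha/t_0-\beta),\qquad \dot h_1=-p\,(\beta-\alpha/t_1),\qquad \dot h_2=-q\gamma/t_2 .
\end{equation}

\paragraph{Gradient structure.}
Define a symmetric matrix $H$ by
\begin{equation}\label{eqn:H}
\begin{aligned}
h^THh={}&t_0(h_0+h_1+Ah_2)^2+(t_1-t_0)(h_1+Ah_2)^2+(t_2-A^2t_1)\,h_2^2\\
&-\delta\bigl[(h_0+h_1)^2+2B(h_0+h_1)h_2+h_2^2\bigr].
\end{aligned}
\end{equation}
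Differentiating gives $Hh=(\alpha+t_0\beta,\ \alpha+t_1\beta,\ \gamma)^T$. Thus \eqref{eqn:ode} is
\[
\dot h=-GHh,\qquad
G=\begin{pmatrix}\kappa(1+t_1/t_0)&-2\kappa&0\\-2\kappa&\kappa(1+t_0/t_1)&0\\0&0&q/t_2\end{pmatrix},\qquad \kappa=\frac{p}{t_1-t_0}>0 .
\]
The matrix $G$ is positive definite, because $(t_0+t_1)^2>4t_0t_1$. So $-GH$ is similar to the symmetric matrix $-G^{1/2}HG^{1/2}$, and its eigenvalues are real. By Sylvester's law of inertia, their signs are opposite to those of the eigenvalues of $H$.

\paragraph{Modes $m\ge2$.}
Here $\delta=0$, so \eqref{eqn:H} is a combination of three independent squares, the first two with positive coefficients. The third coefficient has the sign of
\begin{equation}\label{eqn:crit}
1-A^2\frac{t_1}{t_2}=1-A^2\Bigl(\frac{p}{Aq}\Bigr)^m .
\end{equation}
The mode is stable if this number is positive, and unstable if it is negative.

\paragraph{Mode $m=1$.}
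The vector $h=(N+A,-A,1)^T$, which describes a translation, gives $\alpha=\beta=\gamma=0$. It therefore lies in the kernel of $H$. On the complementary plane $h_2=0$,
\[
h^THh=(t_0-1)(h_0+h_1)^2+(t_1-t_0)h_1^2,\qquad t_0-1=\frac{B-A}{N+A}.
\]
So mode $1$ is stable if and only if $B>A$, and it is unstable if $B<A$.

\paragraph{All modes together.}
It remains to consider the modes $m\geq2$ when $B\ge A$. In that case $p<Aq\le Bq$, which forces $B>1$. Hence $q-p=(N-1)(B-1)$ has the sign of $N-1$. The number \eqref{eqn:crit} increases with $m$, and it equals $1-(p/q)^2$ at $m=2$. So all modes $m\ge2$ are stable if $N>1$, while mode $2$ is unstable if $N<1$. This proves (b).

\section{Overlap equilibrium}

Let species $2$ have density $k/\pi$ on $|x|<R_2$, so that $k=R_2^{-2}$. Let species $1$ have positive density on $|x|<R_0$, where $R_0>R_2$. The equation $f_1=0$ says that $\rho_1+A\rho_2=p/\pi$ on the larger disk. Then
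\[
f_2=(q-Ap)s-(1-A^2)\min\{ks,1\}\qquad\text{on }[0,R_0^2].
\]
This vanishes on $[0,R_2^2]$ if and only if $(1-A^2)k=q-Ap$. For $A=1$ that would require $B=1$, so $A\neq1$ and $k$ is determined. We obtain
\[
f_2=(1-A^2)(ks-1)_+\ \text{ on }[0,R_0^2],\qquad \pi\rho_1=p-Ak=\frac{p-Aq}{1-A^2}\ \text{ on }|x|<R_2 .
\]
In particular, $J=(1-A^2)(kR_0^2-1)$. The state exists if and only if $kR_0^2>1$ and $p-Ak>0$. By \eqref{eqn:J}, this means that
\[
1-A,\qquad p/q-A,\qquad (B-A)(N-1)
\]
are all positive or all negative. For $N=M$ these two cases are $D_6$ and $D_3$. For $N=1/M$ they are $D_1$ and $D_4$. This completes (a).

Finally, $f_1=(ps-N-A)_+\ge0$, while $f_2$ has the sign of $1-A$ on $(R_2^2,R_0^2]$ and increases afterwards. So \eqref{eqn:EL} holds if and only if $A<1$. This completes (c). Now \eqref{eqn:global} gives (d) for $A<C$, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}[Beyond Theorem~\ref{thm:main}]\label{rmk}\rm
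The light overlap state is in fact the global minimizer in all of $D_6$, including the triangle $A<B<1$ not covered in \cite{EFK}. To see this, let $x_\rho$ denote the centre of mass of $\rho$, and set $F_b(\rho)=\frac12I(\rho)+\frac b2\int|x-x_\rho|^2d\rho$. Expanding the quadratic terms gives
\[
E[\rho_1,\rho_2]=F_p(\rho_1+A\rho_2)+(1-A^2)F_k(\rho_2)+\frac{N^2(B-A)}{2(N+A)}\,|x_{\rho_1}-x_{\rho_2}|^2 .
\]
For fixed mass and $b>0$, the minimizers of $F_b$ are the disks of density $b/\pi$. Indeed, let $\rho^*$ be such a disk, with $x_\rho=x_{\rho^*}=0$. Then $F_b(\rho)-F_b(\rho^*)=\int\Lambda\,d(\rho-\rho^*)+\frac12I(\rho-\rho^*)$, where $\Lambda=\frac b2|x|^2-\ln|\cdot|*\rho^*$ is minimal on the disk by Newton's theorem. So in $D_6$ the overlap state minimizes all three terms at once.

In $D_1$ the last coefficient is negative. Shifting $\rho_2$ slightly while keeping $\rho_1+A\rho_2$ fixed leaves $\rho_1$ nonnegative and lowers $E$. Hence the heavy overlap state is not a local minimizer in $L^1$ there. This confirms the conjecture of \cite{EFK} that it is not a minimizer under general perturbations.
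\end{remark}

\section{Weak cross-interactions}

The remaining analytical result of \cite{EFK} concerns small $A$ and $B$, and is independent of Theorem~\ref{thm:main}. A formal expansion there shows that each species fills a unit disk, and that the distance $d$ between the centres is set by the vanishing of the total cross force. This balance can be evaluated without distinguishing cases.

Let $L(r)$ be the area common to two unit disks at distance $r$. The difference of two independent uniform points of the unit disk has the radial density $L(|x|)/\pi^2$. By Newton's theorem, the balance for $d>0$ reads
\[
\frac BA=\frac1{\pi^2d^2}\int_{|x|<d}L(|x|)\,dx .
\]
The right-hand side is the mean of $L/\pi$ over $|x|<d$. It decreases strictly from $1$ to $0$, and equals $d^{-2}$ for $d\ge2$. So a solution $d>0$ exists if and only if $A>B$, and it is unique. The disks are separated if and only if $A/B>4$, in which case $d=\sqrt{A/B}$.

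\section{Discussion}

The form \eqref{eqn:H} gives the two instabilities of a target a geometric meaning. In our units, mode $1$ is unstable when the outer radius satisfies $R_0>1$. Mode $m\ge2$ is unstable when the gap is narrow enough that $A(R_2/R_1)^m>1$. Neither criterion refers to which species is heavier.

As in \cite{EFK}, part (b) is a statement about the spectrum of boundary perturbations, and we make no claim of nonlinear stability. We have also not determined the global minimizers for $A>1$, nor described the non-radial steady states that were found numerically in \cite{EFK}.

\appendix
\section{The basic integral for a perturbed boundary}\label{app}

We prove \eqref{eqn:cauchy} by the classical method of writing $\bar\zeta$ as a function of $\zeta$ along the curve \cite{Davis}. For $z\notin\partial\Omega$, the Cauchy--Pompeiu formula gives
\[
\CalC_\Omega(z)=\bar z\,\mathbf 1_\Omega(z)-\frac1{2\pi i}\oint_{\partial\Omega}\frac{\bar\zeta\,d\zeta}{\zeta-z}.
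\]
Let $\eta=|\eps|+|\tau|$. On the curve \eqref{eqn:perturb},
\[
|\zeta|^2=R^2(1+2\eps\cos m\theta)+\Ord(\eta^2),\qquad 2\cos m\theta=(\zeta/R)^m+(R/\zeta)^m+\Ord(\eta),
\]
and both estimates may be differentiated in $\theta$. Therefore
\[
\bar\zeta=|\zeta|^2/\zeta=\eps R^{2-m}\zeta^{m-1}+R^2\zeta^{-1}+\eps R^{m+2}\zeta^{-m-1}+g(\zeta),
\]
where $g$ has supremum and Lipschitz constant $\Ord(\eta^2)$ on $\partial\Omega$.

For $n\ge0$, the Cauchy integral of $\zeta^n$ is $z^n$ inside the curve and $0$ outside. For $n<0$, it is $0$ inside and $-z^n$ outside. This gives the terms in \eqref{eqn:cauchy}.

To bound the contribution of $g$, let $\zeta_*$ be a point of $\partial\Omega$ nearest to $z$. The constant $g(\zeta_*)$ contributes $\Ord(\eta^2)$. So does $g-g(\zeta_*)$, because $|\zeta-\zeta_*|\le2|\zeta-z|$ on $\partial\Omega$. The bound is uniform in $z$, and it extends to $z\in\partial\Omega$ since $\CalC_\Omega$ is continuous.

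\end{document}
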